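# Two short proofs for maximum-weight *k*-matching in graph streams

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Huang, Kanj and Xia showed that a maximum-weight $k$-matching can be found in one pass with $\tilde O(Wk^2)$ space and $\tilde O(1)$ update time in dynamic streams, where $W$ is the number of distinct weights. For insert-only streams they obtained $O(k^2)$ space and $O(1)$ update time. We give short proofs of both theorems, using only pairwise hashing and textbook data structures. In the dynamic case, we move an optimal matching into the sample one round at a time. In the insert-only case, we fix one optimal matching and count the edges that could displace one of its edges. Both proofs give slightly better bounds than the originals.

## 1. Introduction

A *$k$-matching* is a set of $k$ pairwise disjoint edges. It is *optimal* if it has maximum weight among all $k$-matchings.

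**Model.** We use the model of [1]. A simple weighted graph on $\{0,\dots,n-1\}$ is given by a stream that is fixed in advance, and $1\le k\le n/2$. An update inserts an absent edge or, in a dynamic stream, deletes a present edge. Each update states the weight of its edge. Space is counted in words. A word holds a weight or an $O(\log n)$-bit integer, and word operations take constant time. The notation $\tilde O$ hides factors polylogarithmic in $n$.

Let $G$ be the graph at the time of a query. An algorithm *solves $k$-matching with error $\delta$* if:

- when $G$ has a $k$-matching, it outputs an optimal one with probability at least $1-\delta$;
- when $G$ has none, it always reports this.

Nothing is assumed about the size of a maximum matching of $G$. Throughout, $0<\delta<1$.

**Theorem 1 (dynamic streams).** Suppose that at most $W\ge1$ distinct weights are present at any one time, and let $r=\lceil 9\ln(k/\delta)\rceil$. Then $k$-matching can be solved in one pass with error $\delta$, space $O(Wk^2r\log n)$ and worst-case update time $O(r\log^2 n)$.

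**Theorem 2 (insert-only streams).** In insert-only streams, $k$-matching can be solved in one pass with error $\delta$, space $O(k^2)$ and worst-case update time
$$O\!\left(1+\frac{\log(1/\delta)}{\log(2k)}\right).$$

These imply the two main theorems of [1]. Taking $\delta=11/(20k^3\ln(2k))$ in Theorem 1 gives space $\tilde O(Wk^2)$ and update time $\tilde O(1)$, which is [1, Theorem 4.2]. Theorem 2 implies [1, Theorem 5.7], whose bounds are $O(k^2\log(1/\delta))$ space and $O(\log(1/\delta))$ update time.

### Previous work

For unweighted insert-only streams, Fafianie and Kratsch [4] gave a deterministic algorithm with $O(k^2)$ space and $O(\log k)$ update time.

For dynamic streams, Chitnis et al. [3] introduced the following sketch: colour the vertices randomly, and sample one edge for each pair of colours and each weight. They showed that $O(k)$ colours and $O(\log k)$ repetitions preserve a maximum matching, under the promise that all matchings have size at most $k$. Without the promise, their results give $\tilde O(k^2)$ update time at the same space; see [2, §1.1]. They also proved the $\Omega(k^2)$ space lower bound on which the optimality claims of [1] rest.

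Chen, Huang, Kanj and Xia [1] obtained $\tilde O(1)$ update time without the promise, and proved the weighted insert-only theorem. The simplest earlier proofs that I know are theirs, in [1] and in the revised version with Li [2]. The two versions follow the same plan.

### What is new

**Dynamic streams.** The earlier proof builds a two-level, many-to-many hashing scheme that separates all $2k$ vertices of an optimal matching at once [1, §3]. It uses $\Theta(\log k)$-wise independence, a Chernoff bound for limited independence, a family of hash functions for each bucket, and $\ell_0$-samplers with small failure probability.

We need none of these. We show that the original sketch of [3] already works without the promise. The key is to let the optimal matching change between repetitions. Each edge then needs to be separated from the others in just one repetition, and different edges may use different repetitions.

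Related ideas appear elsewhere. The analysis of large matchings in [3] grows an approximate matching round by round. The reachable kernels of Huang, Kakimura, Kobayashi and Terao [6] exchange elements of a solution for sampled elements.

**Insert-only streams.** Our pruning rules and block schedule are adapted from [1, 2], which build on [5]. The analysis is new. The earlier proof shows, by a chain of exchanges, that pruning preserves the optimal value. It then relates pruning block by block to pruning the whole graph, and finally runs independent copies to reduce the error.

We replace the first two steps by one count, which shows that a fixed optimal matching survives the pruning of every subgraph. The third step is unnecessary, so our space bound does not depend on $\delta$.

Section 5, which is not needed for either theorem, makes the insert-only algorithm deterministic with constant update time.

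## 2. Standard tools

Write every edge as $uv$ with $u<v$, and identify it with its *name*, the integer $un+v<n^2$. Its weight is $w(uv)$. Fix a prime $p$ with $n^2<p<2n^2$. We use two standard hash families [7, 8]. A function from either family takes $O(1)$ words to store and $O(1)$ time to evaluate.

- For $a,b$ independent and uniform in $\mathbb Z_p$, the values $g(x)=(ax+b)\bmod p$, for $x\in\mathbb Z_p$, are uniform and pairwise independent.
- If instead $a$ is uniform among the nonzero residues, then $h(x)=((ax+b)\bmod p)\bmod m$ satisfies $\Pr[h(x)=h(y)]\le 1/m$ for distinct vertices $x,y$. We call $h$ a *random $m$-colouring*.

We also use balanced search trees, radix sort, and worst-case linear-time selection [8].

Both algorithms answer a query by producing a subgraph of $G$ and returning an optimal $k$-matching of that subgraph, if it has one. They are therefore always correct when $G$ has no $k$-matching. **From now on, assume that $G$ has a $k$-matching.**

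As in [1], the theorems do not bound the query time. Exhaustive search of the subgraph needs only $O(k)$ extra words. For speed, one can use a polynomial-time weighted matching algorithm, exactly as in [1].

## 3. Dynamic streams: proof of Theorem 1

### The sketch

Keep $r$ independent copies of the following structure, all updated during the same pass. We call the copies *rounds*.

A round has a random $8k$-colouring $h$ and, independently, a pairwise independent function $g$ as in Section 2. The *type* of an edge $uv$ is the triple $(h(u),h(v),w(uv))$. For each type $\tau$ and each integer $0\le j\le\log_2p$, define the *bucket*
$$\{\,e : e\text{ is present},\ e\text{ has type }\tau,\ g(e)<2^j\,\}.$$

For each nonempty bucket, store only its size and the sum of the names of its edges. Keep these records in a balanced search tree keyed by $(\tau,j)$. An update adds to or subtracts from $O(\log n)$ records. A record is created when needed and removed when its size becomes zero.

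A round has $O(Wk^2\log n)$ records. It also has at most $O(n^2\log n)$ records, so each tree operation takes $O(\log n)$ time. This gives the space and time bounds of Theorem 1.

At a query, a bucket of size one *reveals* its edge: the stored sum is the edge's name, and the type gives its weight. Our subgraph consists of all edges revealed in any round.

### Correctness

The first lemma is the usual isolation argument, in the style of Valiant and Vazirani [9]. We include it so that no sampler has to be cited.

**Lemma 3.** Fix $h$ and a type that occurs in $G$. With probability at least $2/9$ over $g$, the round reveals an edge of that type.

*Proof.* Let $S$ be the set of edges of $G$ of that type, so $1\le|S|<p/2$. Take the least $j\ge0$ for which $\lambda=|S|2^j/p$ is at least $1/3$. Then $\lambda<2/3$, and in particular $2^j<p$. The events $g(e)<2^j$, for $e\in S$, are pairwise independent and each has probability $\lambda/|S|$. So exactly one of them occurs with probability at least
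$$\sum_{e\in S}\Bigl(\frac{\lambda}{|S|}-\sum_{f\in S\setminus\{e\}}\frac{\lambda^2}{|S|^2}\Bigr)\ \ge\ \lambda-\lambda^2\ \ge\ \frac29.\qquad\blacksquare$$

**Lemma 4.** With probability at least $1-\delta$, the revealed edges contain an optimal $k$-matching of $G$.

*Proof.* Fix an optimal $k$-matching $(e_1,\dots,e_k)$. For the analysis only, go through the rounds in order and modify the matching as follows.

Call position $i$ *free* in a round if no endpoint of the current $e_i$ has the same colour as an endpoint of another current edge. If $i$ is free and the round reveals an edge of the same type as $e_i$, *replace* $e_i$ by the revealed edge of that type with the smallest name. This edge may be $e_i$ itself. Make all replacements of the round simultaneously.

*The result is again an optimal $k$-matching.* Every position keeps its weight and its pair of colours. A replaced edge therefore shares no colour, and hence no vertex, with the edge in any other position. Two edges that were not replaced are still disjoint.

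*Each position is soon replaced.* Fix $i$ and a round, and condition on all earlier rounds. The current matching is now fixed, and it is independent of this round's $h$ and $g$. By the union bound, $i$ fails to be free with probability at most
$$\frac{2(2k-2)}{8k}<\frac12 .$$
Given any $h$ for which $i$ is free, Lemma 3 shows that $e_i$ is replaced with probability at least $2/9$. So, whatever happened earlier, position $i$ is replaced in this round with probability at least $1/9$.

Hence the probability that some position is never replaced is at most $k(8/9)^r\le k\exp(-r/9)\le\delta$. A position that has been replaced holds a revealed edge from then on. So if every position has been replaced, the final matching consists of revealed edges. $\blacksquare$

This proves Theorem 1.

The two consequences drawn in [1] follow as they do there. The unweighted case is $W=1$. For positive weights and $0<\varepsilon<1$, rounding each weight up to a power of $1+\varepsilon$ loses a factor of at most $1+\varepsilon$. It leaves $O(1+\varepsilon^{-1}\log W')$ distinct weights, where $W'$ is the ratio of the largest weight to the smallest.

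## 4. Insert-only streams: proof of Theorem 2

Call $f$ *heavier* than $e$ if it has larger weight, or equal weight and a larger name. This is a strict total order on edges.

Let $m=\min\{n,\lceil 2k^2/\delta\rceil\}$. If $m<n$, let $h$ be a random $m$-colouring. If $m=n$, let $h$ be the identity. Say that the edge $uv$ lies in *row* $h(u)$, in *column* $h(v)$, and in *cell* $(h(u),h(v))$. Put $q=8k^2$.

### The algorithm

For a set $A$ of edges, $\mathrm{Prune}(A)$ applies the following steps in order, each to the survivors of the previous step.

1. Keep the heaviest edge in each cell.
2. Keep the $2k$ heaviest edges in each row.
3. Keep the $2k$ heaviest edges in each column.
4. Keep the $q$ heaviest edges overall.

A group with fewer edges than its limit is kept whole.

Each step groups the edges by radix sort in base $q$, and then applies linear-time selection to each group. A colour has
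$$d=\lceil\log_q m\rceil=O\!\left(1+\frac{\log(1/\delta)}{\log(2k)}\right)$$
digits. So for $|A|\le2q$, Prune takes $O(dq)$ time in the worst case and $O(q)$ space.

Cut the stream into blocks $B_1,B_2,\dots$ of $q$ edges, and define
$$K_0=\emptyset,\qquad K_i=\mathrm{Prune}(K_{i-1}\cup B_i).$$
The first block is simply stored. While $B_{i+1}$ arrives, we store $K_{i-1}$, $B_i$ and the part of $B_{i+1}$ seen so far. These at most $3q$ edges form the subgraph used for queries.

Meanwhile, we copy $K_{i-1}\cup B_i$ and prune the copy, doing $O(d)$ steps of this work per arriving edge. When $B_{i+1}$ is complete, $K_i$ is ready and takes the place of $K_{i-1}\cup B_i$. Thus the space is $O(k^2)$ and the worst-case update time is $O(d)$.

### Correctness

Among the optimal $k$-matchings of $G$, fix one, $M$, with the largest sum of names. This choice does not depend on $h$. It has the following property.

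> $(\ast)$ If $e\in M$, then every edge of $G$ heavier than $e$ shares a vertex with an edge of $M\setminus\{e\}$.

Indeed, otherwise we could exchange $e$ for that edge. This would either increase the weight of $M$, or preserve its weight and increase its sum of names.

**Lemma 5.** If $h$ is injective on the $2k$ vertices of $M$, then $M\cap A\subseteq\mathrm{Prune}(A)$ for every $A\subseteq E(G)$.

*Proof.* Let $e\in M\cap A$, and let $C$ be the set of the $2k-2$ colours of the vertices of $M\setminus\{e\}$. Neither the row nor the column of $e$ is in $C$. By $(\ast)$, every edge heavier than $e$ has its row or its column in $C$. We count the heavier edges that compete with $e$ in each step.

1. No heavier edge lies in the cell of $e$.
2. A heavier edge in the row of $e$ has its column in $C$. Each cell now holds at most one edge, so there are at most $2k-2$ such edges.
3. Likewise, at most $2k-2$ heavier edges lie in the column of $e$.
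4. Each row and each column now holds at most $2k$ edges. So at most $2|C|\cdot 2k<q$ heavier edges remain.

Thus $e$ survives all four steps. $\blacksquare$

The function $h$ fails to be injective on the vertices of $M$ with probability zero if $m=n$, and with probability at most $\binom{2k}{2}/m\le\delta$ otherwise.

An edge is lost only when a call to Prune discards it, and every call started before the query is on a subset of $E(G)$. By Lemma 5, with probability at least $1-\delta$, all of $M$ is stored at the time of the query. This proves Theorem 2. $\blacksquare$

## 5. A deterministic version

In Section 4, randomness serves only to shorten the keys for radix sort. If $h$ is the identity, Lemma 5 always applies. We can then keep the update time constant by using one non-elementary result.

**Splitting (Han and Thorup [10]).** On a word RAM with multiplication, $N$ distinct one-word integers can be partitioned, deterministically and in $O(N)$ time and space, into sets $X_1,X_2,\dots$ of size at most $\sqrt N$, such that every element of $X_i$ is smaller than every element of $X_{i+1}$.

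**Corollary 6.** In insert-only streams, an optimal $k$-matching can be found deterministically in one pass, with $O(k^2)$ space and $O(1)$ worst-case update time.

*Proof.* Let $h$ be the identity. It suffices to run Prune on at most $2q=16k^2$ edges in $O(k^2)$ time and space. Step 1 does nothing, and step 4 is a single selection.

For step 2, split the edges by their names $un+v$, and then split each part again. The resulting ordered parts have size at most $(16k^2)^{1/4}\le2k$. Within each part, move the edges of its smallest row to the front and those of its largest row to the back. Concatenate the parts.

A row with more than $2k$ edges meets at least two parts. It is the largest row in the first of these, it is the smallest row in the last, and it fills all parts in between. So it is now contiguous. Keeping the $2k$ heaviest edges in each maximal run of edges from one row therefore carries out step 2 exactly.

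Step 3 is the same, using the keys $vn+u$. $\blacksquare$
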